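# A Primitive Recursive Decreasing Measure for Polymorphic λ-Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a well-ordering of the Church-style terms of System F in which contracting a closed redex always yields a smaller term. Two terms of size $n$ can be compared in time bounded by a tower of exponentials of height $O(n)$. The ordering is therefore primitive recursive, although the lengths of reductions outgrow every function provably total in second-order arithmetic. It yields a single-valued primitive recursive ordinal assignment for System F, with values in any notation system that provides an ordinal analysis of that theory. This is the polymorphic counterpart of Howard's assignment for restricted reduction in Gödel's T. The construction interprets System F in finite lattices so as to overestimate the set of reducts of a term, and a reducibility argument shows that the overestimated reduction still terminates. We also prove that Martin-Löf type theory with one universe, although logically much weaker, has no primitive recursive decreasing measure. The case of unrestricted $\beta$-reduction in System F is left open.

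## 1 Introduction

A **decreasing measure** for a reduction relation is a map $\#$ from terms to a well-founded strict order such that $M\to N$ implies $\#(M)>\#(N)$. Every terminating relation has one, namely the identity map into $\to^+$. What one wants is a measure that can be used without running the term. Gödel asked for an easy ordinal assignment to simply typed terms [23]. Lévy asked for a reasonably straightforward measure, and posed the question also for the polymorphic $\lambda$-calculus, System F [19].

These questions are informal, but the ordinal assignments of proof theory all meet one precise requirement: the map $\#$ and the order on its codomain are **primitive recursive**. Three existing approaches bear on whether System F has such a measure.

The first is **reducibility**. Girard's candidates [11, 12] prove that System F is strongly normalizing. The proof quantifies over arbitrary sets of terms, and it offers no way of comparing two given terms.

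The second is to compute a number by **evaluation**. Gandy [9] and de Vrijer [8] evaluate an increasing functional. Barenbaum and Sottile [3] normalize the term in a non-erasing calculus and count the memorized subterms; they also give a nested multiset measure that enumerates reduction sequences degree by degree. For System F, no measure valued in $(\mathbb N,>)$ can be primitive recursive. It would bound the lengths of reductions, whereas System F represents all the provably total functions of second-order arithmetic, $\mathsf{PA}_2$ [12].

The third is **ordinal assignment**. Howard [13] assigned ordinals below $\varepsilon_0$ to the terms of Gödel's T. His assignment is single-valued for *restricted* reduction, where the contracted redex contains no variable bound outside it (see [5]). For unrestricted reduction, the assigned value depends on the history of the reduction, as it does in the refinement by Wilken and Weiermann [25]. Stirton [22] treats a system of polymorphic combinators equivalent to T. We know of no primitive recursive measure for the whole of System F, even for restricted reduction.

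We give **such a measure for restricted reduction**. Redexes may be contracted in any order and at any position, including under binders, as long as they do not mention the variables of the enclosing binders.

**Contributions and structure.** In **Section 2** we define a **finite interpretation** of System F, relative to a finite set $S$ of terms. The value of a term includes a set of *marks*, the members of $S$ to which it might reduce. An object of variable type is represented by its marks and a single bit. Every true reduct in $S$ is marked, but there may be false marks too.

In **Section 3** we study **abstract reduction**, in which a term may step to any of its marks, true or false. The central result is Theorem 15: **abstract reduction terminates**.

In **Section 4** we turn abstract reduction into **a decreasing measure**. Theorem 18 gives the well-ordering, and Theorem 19 transfers it to ordinal notation systems.

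In **Section 5** we show that **dependent types admit no such measure** (Theorem 20). Thus the existence of a primitive recursive measure does not follow from strong normalization, or even from an ordinal analysis.

**Section 6** concludes. Two routine inductions are given in the appendix.

## 2 A finite interpretation of System F

This section defines the **interpretation** (Definition 5), shows that values can only decrease along reduction (Proposition 8), and bounds the cost of computing them (Proposition 9).

**Syntax and reduction.** Types and terms are given by
$$A,B,C ::= o\mid X\mid A\to B\mid \forall X.A,\qquad t,u ::= c^A\mid x^A\mid \lambda x^A.t\mid t\,u\mid \Lambda X.t\mid t\,A .$$
Here $o$ ranges over type constants and $c^A$ over inert constants of closed type. Terms are well typed in the usual Church style and are taken up to renaming of bound variables. In $\Lambda X.t$, the variable $X$ is not free in the type of any free variable of $t$. The size of a term is its length over a fixed finite alphabet, annotations included.

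A **program** is a term with no free term or type variables. The letters $M,N,P,Q$ range over programs. An open term can be treated as a program by reading its free variables as constants. We write $M\to N$ if $N$ results from $M$ by one of the contractions
$$(\lambda x.t)\,u\mapsto t[u/x],\qquad (\Lambda X.t)\,C\mapsto t[C/X],$$
applied to a subterm that is itself a program.

**Definition 1 (Skeletons).** Let $v$ be an abstraction, either $\lambda x.t$ or $\Lambda X.t$. A *component* of $v$ is a maximal proper subterm occurrence none of whose free term or type variables is bound within $v$. We write $v=F\langle t_1,\dots,t_k\rangle$, where the $t_i$ are the components. The context $F$ is the *skeleton* of $v$.

For instance, $\lambda x.\,y\,z\,(x\,c)$ has components $y\,z$ and $c$. Every term constant and every free term variable of $v$ lies inside a component. Replacing the components by terms of the same types, without capture, leaves the skeleton unchanged. Substituting types for free type variables commutes with the decomposition.

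**Values.** A **sample** is a finite set $S$ of programs that contains every program occurring as a subterm of one of its members. Fix a sample $S$ for the rest of this section.

Let $\mathcal K$ consist of the closed type expressions occurring in members of $S$, including closed subexpressions, and a fresh type constant $\infty$. For a closed type $C$, put $\lfloor C\rfloor=C$ if $C\in\mathcal K$, and $\lfloor C\rfloor=\infty$ otherwise.

**Definition 2 (Values and behaviours).** For each type $A$, possibly open, we define finite lattices $\mathbb V(A)$ and $\mathbb B(A)$, ordered pointwise:
$$\begin{aligned}
\mathbb V(A)&=\mathcal P(S)\times\mathbb B(A),\\
\mathbb B(o)=\mathbb B(X)&=\{0<1\},\\
\mathbb B(A\to B)&=\text{the monotone maps }\mathbb V(A)\to\mathbb V(B),\\
\mathbb B(\forall X.A)&=\text{all maps }\mathcal K\to\mathbb V(A).
\end{aligned}$$
The two coordinates of a value $d$ are its *marks* $\mathsf{mk}(d)$ and its *behaviour* $\mathsf{bh}(d)$. We write $d\oplus m$ for $(\mathsf{mk}(d)\cup m,\mathsf{bh}(d))$.

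To instantiate $X$ with a type $C$, we must give the bit a meaning. We choose a *budget* $e\in\mathbb B(C)$ and read $0$ as "the behaviour is at most $e$".

**Definition 3 (Budgeted substitutions).** A *budgeted substitution* $\theta$ assigns to finitely many variables $X$ a type $X\theta$ and a budget $e_X\in\mathbb B(X\theta)$. Any other variable $X$ is assigned $(X,0)$. We define monotone maps
$$\alpha^\theta_A:\mathbb V(A\theta)\to\mathbb V(A),\qquad \gamma^\theta_A:\mathbb V(A)\to\mathbb V(A\theta).$$
Both leave marks unchanged. We use the same symbols for their actions on behaviours, which are the identity at type constants and otherwise are:
$$\begin{array}{ll}
\alpha_X(b)=0\text{ if }b\le e_X,\text{ and }1\text{ otherwise}, & \gamma_X(0)=e_X,\quad\gamma_X(1)=\top,\\
\alpha_{A\to B}(f)=\alpha_B\circ f\circ\gamma_A, & \gamma_{A\to B}(f)=\gamma_B\circ f\circ\alpha_A,\\
\alpha_{\forall Y.A}(f)=\alpha_A\circ f, & \gamma_{\forall Y.A}(f)=\gamma_A\circ f\quad(Y\text{ fresh}).
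\end{array}$$
The composite $\theta\theta'$ assigns to $X$ the type $X\theta\theta'$ and the budget $\gamma^{\theta'}_{X\theta}(e_X)$.

These maps depend only on the values of $\theta$ at the free variables of $A$. They are identities if each such variable $X$ is assigned $(X,0)$.

**Lemma 4.**

1. $\alpha^\theta_A(d)\le d'$ if and only if $d\le\gamma^\theta_A(d')$. In particular, $\gamma^\theta_A$ preserves all meets, including $\top$.
2. $\gamma^{\theta\theta'}_A=\gamma^{\theta'}_{A\theta}\circ\gamma^\theta_A$.

*Proof.* By induction on $A$; see Appendix A.1. ∎

**The interpretation.** A *labelling* $\ell$ maps type variables to $\mathcal K$, and acts on types and skeletons by substitution. An *environment* $\rho$ maps each variable $x^A$ into $\mathbb V(A)$.

**Definition 5 (Interpretation).** For $t:A$ we define $[\![t]\!]^\ell_\rho\in\mathbb V(A)$, omitting $\ell$ and $\rho$ where they do not change:
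$$\begin{aligned}
[\![c]\!]&=(\{c\}\cap S,\ \bot),\qquad\qquad [\![x]\!]=\rho(x),\\
[\![t\,u]\!]&=\mathsf{root}(t\,u)\oplus\{P\,Q\in S\mid P\in\mathsf{mk}[\![t]\!],\ Q\in\mathsf{mk}[\![u]\!]\},\\
[\![t\,C]\!]&=\mathsf{root}(t\,C)\oplus\{P\,(C\ell)\in S\mid P\in\mathsf{mk}[\![t]\!]\},\\
[\![\lambda x.t]\!]&=(m,\ d\mapsto[\![t]\!]_{\rho,x:=d}),\\
[\![\Lambda X.t]\!]&=(m,\ K\mapsto[\![t]\!]^{\ell,X:=K}).
\end{aligned}$$
In the last two clauses, if the abstraction is $F\langle t_1,\dots,t_k\rangle$, then
$$m=\{(F\ell)\langle P_1,\dots,P_k\rangle\in S\mid P_i\in\mathsf{mk}[\![t_i]\!]\text{ for all }i\}.$$
The *root values* are as follows, with $t:\forall X.A$ in the second equation:
$$\mathsf{root}(t\,u)=\mathsf{bh}[\![t]\!]\,([\![u]\!]),\qquad
\mathsf{root}(t\,C)=\bigwedge_{e\in\mathbb B(C)}\gamma_A^{X:=(C,e)}\big(\mathsf{bh}[\![t]\!]\,(\lfloor C\ell\rfloor)\big).$$

All clauses are monotone in $\rho$, so the interpretation is well defined. The body of a type abstraction is interpreted only at its generic type, however large its instances may be.

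**Example 6.** Let $I=\lambda x^o.x$, $M=I\,(I\,c)$ and $S=\{c,\,I,\,I\,c,\,M\}$. Then
$$[\![I]\!]=(\{I\},\mathrm{id}),\qquad[\![I\,c]\!]=(\{c,\,I\,c\},0),\qquad[\![M]\!]=(\{c,\,I\,c,\,M\},0).$$
To see what budgets do, instantiate a Church numeral at $C$ and apply it to values $f$ and $d$. Suppose that $d$ has behaviour at most $e$ and that $f$ preserves this property. Then the budget $e$ shows that the result has behaviour at most $e$, whatever the numeral. Budgets thus act as loop invariants.

**Lemma 7 (Substitution).**

1. $[\![t[u/x]]\!]_\rho=[\![t]\!]_{\rho,\,x:=[\![u]\!]_\rho}$.
2. Let $t:A$, let $\theta$ be a budgeted substitution, let $\ell'$ be a labelling, and put $\ell(X)=\lfloor X\theta\ell'\rfloor$. Suppose that $\rho'(x)\le\gamma^\theta_B(\rho(x))$ for each free variable $x^B$ of $t$. Then
$$[\![t\theta]\!]^{\ell'}_{\rho'}\le\gamma^\theta_A\big([\![t]\!]^\ell_\rho\big).$$

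*Proof.* By induction on $t$; see Appendix A.2. ∎

**Proposition 8 (Soundness).**

1. If $P\in S$, then $P\in\mathsf{mk}[\![P]\!]$.
2. If the program $P$ is a redex with contractum $Q$, then $[\![Q]\!]\le\mathsf{root}(P)$.
3. If $M\to N$, then $[\![N]\!]\le[\![M]\!]$.

*Proof.* Item 1 is an induction on $P$. The components of a closed abstraction in $S$ are programs, so they belong to $S$.

For item 2, a term redex is covered by Lemma 7(1). For a redex $(\Lambda X.t)\,C$, apply Lemma 7(2) to $X:=(C,e)$ for each $e$, and take the meet.

For item 3, write $M=t[P/x]$ and $N=t[Q/x]$, where $P$ is the contracted redex. By item 2, $[\![Q]\!]\le[\![P]\!]$. Conclude by Lemma 7(1) and monotonicity. ∎

Let $S(N)$ be the least sample containing $N$. Let $\mathrm{tow}(h)$ be a tower of $h$ twos.

**Proposition 9 (Cost).** If $M$ and $N$ have size at most $n$, then the value of $M$ over $S(N)$ is computable in time $\mathrm{tow}(O(n))$.

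*Proof.* The sets $S(N)$ and $\mathcal K$ have at most $n+1$ elements. The depth of the type of a term is at most the size of the term. This follows by induction, since the depth of $A[C/X]$ is at most the sum of the depths of $A$ and $C$. Hence all the lattices involved have size $\mathrm{tow}(O(n))$. Tabulate the value of each subterm under all labellings and environments. ∎

## 3 Abstract reduction

We now regard marks as reducts and prove that **the resulting relation terminates** (Theorem 15). The sample varies from here on, and we show it as a subscript when necessary.

**Definition 10 (Abstract reduction).** For programs $P$ and $Q$, write $P\rhd Q$ if, for some sample $S$, either

- $Q\in\mathsf{mk}[\![P]\!]_S$ and $Q\ne P$; or
- $P$ is a term or type application and $Q\in\mathsf{mk}(\mathsf{root}_S(P))$.

Successive steps may use unrelated samples. A mark obtained in one sample must therefore be controlled in all the others, and this dictates the notion of candidate.

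Let $C$ be a closed type and let $e=(e_S)_S$ be a family with $e_S\in\mathbb B_S(C)$ for every sample $S$. Define $\mathsf{Red}(C,e)$ as the set of programs $P$ such that:

- no infinite $\rhd$-chain starts at $P$; and
- whenever $P\rhd^*Q$, the program $Q$ has type $C$ and $\mathsf{bh}[\![Q]\!]_S\le e_S$ for all $S$.

These sets have the following property.

> **(R)** $P\in\mathsf{Red}(C,e)$ if and only if $P$ has type $C$, $\mathsf{bh}[\![P]\!]_S\le e_S$ for all $S$, and every $\rhd$-successor of $P$ is in $\mathsf{Red}(C,e)$.

A *valuation* $\theta$ assigns such pairs $(C,e)$ to finitely many type variables, with $\infty$ not occurring in $C$. Over each sample it determines a budgeted substitution, also written $\theta$. Valuations are always assumed to cover the free type variables in question.

**Definition 11 (Reducibility).** By induction on $A$, simultaneously for all valuations and samples, we define a behaviour $g^\theta_A\in\mathbb B_S(A)$, a set of programs $R^\theta_A$, and a value $G^\theta_A\in\mathbb V_S(A)$:
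$$\begin{aligned}
g^\theta_o=g^\theta_X&=0,\\
g^\theta_{A\to B}(d)&=G^\theta_B\ \text{ if }d\le G^\theta_A,\ \text{ and }\top\text{ otherwise},\\
g^\theta_{\forall X.A}(K)&=\bigwedge\{G_A^{\theta,X:=(C,e)}\mid (C,e)\text{ as above},\ \lfloor C\rfloor=K\},\\[4pt]
R^\theta_A&=\mathsf{Red}\big(A\theta,\ (\gamma^\theta_A(g^\theta_A))_S\big),\\
G^\theta_A&=(R^\theta_A\cap S,\ g^\theta_A).
\end{aligned}$$

The set $R^\theta_A$ does not depend on a sample. The third clause is the impredicative one, since it ranges over arbitrary families $e$. Every mark of a program is either the program itself or a $\rhd$-successor of it. Hence, over every sample,
$$P\in R^\theta_A\quad\Longrightarrow\quad[\![P]\!]\le\gamma^\theta_A(G^\theta_A).\tag{$*$}$$

**Lemma 12 (Instantiation).** Let $X$ be fresh for $\theta$ and $C$. Put
$$\sigma=\big(X:=(C,g^\theta_C)\big),\qquad\theta'=\big(\theta,\ X:=(C\theta,\gamma^\theta_C(g^\theta_C))\big).$$
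Then $R^{\theta'}_A=R^\theta_{A[C/X]}$ and $\gamma^\sigma_A(G^{\theta'}_A)=G^\theta_{A[C/X]}$.

*Proof.* We proceed by induction on $A$. It suffices to show that, over all samples,
$$\gamma^\sigma_A(g^{\theta'}_A)=g^\theta_{A[C/X]}.$$
Indeed, $\theta'=\sigma\theta$, so by Lemma 4(2) the two sets $R$ are then defined by the same family of behaviours. The equation for $G$ follows because $\gamma$ leaves marks unchanged.

If $A=X$, then $\gamma^\sigma_X(0)=g^\theta_C$. The other atoms are immediate.

Let $A=A_1\to A_2$. By Lemma 4(1) and the induction hypothesis, $\alpha^\sigma_{A_1}(d)\le G^{\theta'}_{A_1}$ is equivalent to $d\le G^\theta_{A_1[C/X]}$. When this holds, the left-hand side sends $d$ to $\gamma^\sigma_{A_2}(G^{\theta'}_{A_2})=G^\theta_{A_2[C/X]}$. Otherwise it sends $d$ to $\top$.

If $A=\forall Y.A_1$ with $Y$ fresh, apply the induction hypothesis to each extension of $\theta$ at $Y$. The behaviour $g^\theta_C$ is unaffected by the extension, and $\gamma^\sigma_{A_1}$ preserves meets. ∎

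**Lemma 13 (Closure under application).**

1. If $P\in R^\theta_{A\to B}$ and $Q\in R^\theta_A$, then $P\,Q\in R^\theta_B$.
2. If $P\in R^\theta_{\forall X.A}$, then $P\,(C\theta)\in R^\theta_{A[C/X]}$.

*Proof.* For item 1, we use well-founded induction on the pair $(P,Q)$ along $\rhd$, and verify (R). By $(*)$,
$$\mathsf{bh}[\![P]\!]\le\gamma^\theta_B\circ g^\theta_{A\to B}\circ\alpha^\theta_A
\qquad\text{and}\qquad\alpha^\theta_A[\![Q]\!]\le G^\theta_A .$$
So $\mathsf{root}(P\,Q)\le\gamma^\theta_B(G^\theta_B)$ over every sample. This gives the required bound on the behaviour of $P\,Q$, and it puts all marks of the root value in $R^\theta_B$.

Any other successor has the form $P'Q'\neq P\,Q$, where $P'$ and $Q'$ are marks of $P$ and $Q$. Each of them equals the original or is a successor of it, and at least one is a successor. The induction hypothesis gives $P'Q'\in R^\theta_B$.

For item 2, take $\theta'$ as in Lemma 12, and let $e'$ be its budget for $X$. By $(*)$ and the definition of $g^\theta_{\forall X.A}$,
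$$\mathsf{bh}[\![P]\!](\lfloor C\theta\rfloor)\le\gamma^\theta_A(G^{\theta'}_A).$$
Selecting $e'$ in the meet that defines the root value, and using Lemma 4(2), we obtain
$$\mathsf{root}(P\,(C\theta))\le\gamma^{X:=(C\theta,e')}_{A\theta}\big(\gamma^\theta_A(G^{\theta'}_A)\big)=\gamma^{\theta'}_A(G^{\theta'}_A).$$
The remaining successors are of the form $P'(C\theta)$ with $P\rhd P'$. By induction on $P$ and (R), we get $P\,(C\theta)\in R^{\theta'}_A=R^\theta_{A[C/X]}$. ∎

**Proposition 14 (Adequacy).** Let $t:A$, let $\theta$ be a valuation and let $S$ be a sample. Put $\ell(X)=\lfloor X\theta\rfloor$ and $\rho(x^B)=G^\theta_B$. Then $[\![t]\!]^\ell_\rho\le G^\theta_A$.

*Proof.* We use induction on the number of term constructors in $t$, for all $\theta$ and $S$ at once. Members of $S$ do not contain $\infty$. Therefore $E\ell=E\theta$ whenever $E$ is a type or skeleton such that $E\ell$ occurs in a member of $S$.

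*Variables and constants.* The case of a variable is immediate. A constant has behaviour $\bot$ and no successors, so it belongs to $R^\theta_A$.

*Term application* $t_1\,t_2$. The induction hypothesis gives $\mathsf{root}(t_1\,t_2)\le G^\theta_A$. The additional marks belong to $R^\theta_A$ by the induction hypothesis and Lemma 13(1).

*Type application* $t_1\,C$, with $t_1:\forall X.B$. Take $\sigma$ and $\theta'$ as in Lemma 12. We have $\lfloor C\ell\rfloor=\lfloor C\theta\rfloor$ by observation (b) of Appendix A.2. The induction hypothesis therefore gives $\mathsf{bh}[\![t_1]\!](\lfloor C\ell\rfloor)\le G^{\theta'}_B$. Selecting the budget $g^\theta_C$,
$$\mathsf{root}(t_1\,C)\le\gamma^\sigma_B(G^{\theta'}_B)=G^\theta_{B[C/X]}.$$
The additional marks are covered by Lemma 13(2).

*Abstraction* $t=F\langle t_1,\dots,t_k\rangle$, with $t_i:A_i$. The induction hypothesis for the body gives $\mathsf{bh}[\![t]\!]\le g^\theta_A$. For a $\lambda$-abstraction this uses monotonicity in the bound variable. For a $\Lambda$-abstraction it uses the hypothesis at every extension of $\theta$, which does not affect $\rho$.

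Now let $t_0=F\langle z_1,\dots,z_k\rangle$, with fresh variables $z_i:A_i$. Its body has no more constructors than the body of $t$. The same argument thus shows that, **over every sample** and with the corresponding $\ell$ and $\rho$,
$$\mathsf{bh}[\![t_0]\!]^\ell_\rho\le g^\theta_A.\tag{$**$}$$

It remains to treat the marks. By the induction hypothesis for the components, each mark of $t$ has the form
$$Q=(F\theta)\langle P_1,\dots,P_k\rangle\qquad\text{with }P_i\in R^\theta_{A_i}.$$
We show that every program of this form belongs to $R^\theta_A$, by well-founded induction on $(P_1,\dots,P_k)$ along $\rhd$. Such a program has type $A\theta$. Over an arbitrary sample, Lemma 7 and $(*)$ give
$$[\![Q]\!]=[\![t_0\theta]\!]_{\vec z\,:=\,[\![\vec P]\!]}\le\gamma^\theta_A\big([\![t_0]\!]^\ell_\rho\big).$$
Hence $\mathsf{bh}[\![Q]\!]\le\gamma^\theta_A(g^\theta_A)$ by $(**)$. The components of $Q$ are exactly the $P_i$. So every successor of $Q$ is obtained by replacing one or more of the $P_i$ by successors, and it belongs to $R^\theta_A$ by the inner induction. We conclude by (R). ∎

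**Theorem 15.** There is no infinite chain $M_0\rhd M_1\rhd\cdots$. Moreover, $M\to N$ implies $M\rhd N$.

*Proof.* Let $M:A$ be a program. Over $S(M)$, Propositions 8(1) and 14 give $M\in\mathsf{mk}[\![M]\!]\subseteq R^\emptyset_A$. So no infinite chain starts at $M$.

Suppose that $M\to N$ contracts $P$ to $Q$. By Proposition 8(1) and (2) over $S(Q)$, we have $P\rhd Q$. Hence $P\neq Q$, and so $M\ne N$. Over $S(N)$ we have $N\in\mathsf{mk}[\![N]\!]\subseteq\mathsf{mk}[\![M]\!]$, which gives $M\rhd N$. ∎

The proof does not assume that System F normalizes.

## 4 The decreasing measure

In this section we **define the well-ordering** (Definition 17), **prove that reduction decreases it** (Theorem 18), and derive an ordinal assignment (Theorem 19).

For a program $N$, let
$$U(N)=\{M\mid N\in\mathsf{mk}[\![M]\!]_{S(N)}\}.$$
This is a decidable overestimate of the set of programs that reduce to $N$. The preceding sections give three properties:

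- $N\in U(N)$;
- if $M\to M'$ and $M'\in U(N)$, then $M\in U(N)$;
- if $M\in U(N)$ and $M\ne N$, then $M\rhd N$.

The relation "$M\in U(N)$" need not be transitive, because the sample changes with $N$. We repair this by comparing programs against many sets $U(N)$ at once.

Enumerate all programs by increasing size, without repetition, as $M_0,M_1,\dots$. For $k\le n$, call $M_k$ *exhausted at stage $n$* if a fixed exhaustive search for its reducts finishes within $n$ machine steps. Reduction is finitely branching and terminating, so every program is eventually exhausted.

Write $M\ge_nN$ if, for every $k\le n$:

1. $N\in U(M_k)$ implies $M\in U(M_k)$; and
2. if $M_k$ is exhausted at stage $n$, then $M_k\to^*M$ implies $M_k\to^*N$.

**Lemma 16.** Each $\ge_n$ is a preorder containing $\to$, and ${\ge_{n+1}}\subseteq{\ge_n}$. For distinct $M,N\in\{M_0,\dots,M_n\}$, the relation $M\ge_nN$ implies $M\rhd N$. In particular, $\ge_n$ is antisymmetric on this set.

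*Proof.* The first sentence follows from the definition and the closure of the sets $U(M_k)$ under expansion. For the second, take $M_k=N$ in condition 1. Antisymmetry follows from Theorem 15. ∎

**Definition 17 (The ordering $\succ$).** We build a linear order by inserting one program at each stage. At stage $n$, consider the programs $M$ already inserted that satisfy $M\ge_nM_n$.

- If there are none, put $M_n$ at the top and call it a *root*.
- Otherwise, insert $M_n$ immediately below the lowest of them, and call that program its *parent*.

Write $M\succ N$ if $M$ lies above $N$ once both have been inserted.

**Theorem 18.** The relation $\succ$ is a well-ordering of the programs of System F, of order type $\omega$, and
$$M\to N\quad\Longrightarrow\quad M\succ N.$$
For programs of size at most $s$, it is decidable in time $\mathrm{tow}(O(s))$.

*Proof.* **Decrease.** We show by induction that, after stage $n$, distinct inserted programs with $M\ge_nN$ satisfy $M\succ N$. Since ${\to}\subseteq{\ge_n}$ and $\to$ is irreflexive, this suffices.

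If neither program is $M_n$, use ${\ge_n}\subseteq{\ge_{n-1}}$. If $N=M_n$, or if $M=M_n$ is a root, the claim holds by construction. Finally, let $M=M_n$ have parent $P$. Then $P\ge_nM_n\ge_nN$, and $P\ne N$ by antisymmetry. So $N$ was below $P$ before the insertion, and it is below $M_n$ afterwards.

**Order type.** The parent relation arranges the programs into trees. By Lemma 16, each parent is related by $\rhd$ to its children, so no tree has an infinite branch. By condition 2, a child inserted after its parent is exhausted is a true reduct of that parent. Hence each program has finitely many children, and each tree is finite by König's lemma.

By construction, the trees occupy consecutive intervals, in the order in which their roots were inserted. Every program therefore has finitely many predecessors.

**Cost.** All programs of size at most $s$ are inserted within $2^{O(s)}$ stages. These stages require only bounded searches and tests "$M\in U(N)$" on programs of size at most $s$. Apply Proposition 9. ∎

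Thus the identity map into $\succ$ is a primitive recursive decreasing measure. The position of a program in $\succ$ bounds the lengths of its reductions, so it is not a provably total function of $\mathsf{PA}_2$. Two positions can nevertheless be compared without computing either of them.

**Ordinal notations.** Let $\mathcal O$ be a primitive recursive well-order closed under primitive recursive operations for ordinal addition and $\xi\mapsto2^\xi$. We say that $\mathcal O$ *analyses* $\mathsf{PA}_2$ if there is a primitive recursive function $d(\pi,s)\in\mathcal O$ with the following property. Whenever $\pi$ is a $\mathsf{PA}_2$-proof of a sentence $\exists s.\varphi(s)$, with $\varphi$ primitive recursive,
$$d(\pi,s)>d(\pi,s+1)\quad\text{for every $s$ below the least witness.}$$
This is the property that Gentzen's method [10] provides for Peano arithmetic and $\varepsilon_0$. For work on the ordinal analysis of $\mathsf{PA}_2$, see [1, 24]. The next theorem uses only the stated property.

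**Theorem 19.** If $\mathcal O$ analyses $\mathsf{PA}_2$, then there is a primitive recursive map $\#$ from programs to $\mathcal O$ such that $M\to N$ implies $\#(M)>\#(N)$.

*Proof.* For a root $M_r$, let $\varphi_r(s)$ say that $s\ge r$ and that, at stage $s$, every member of its tree is exhausted and has all its reducts among $M_0,\dots,M_s$. This predicate is primitive recursive. By condition 2, the tree does not grow after such a stage.

We first obtain a $\mathsf{PA}_2$-proof $\pi_r$ of $\exists s.\varphi_r(s)$, primitive recursively in $r$. For the single program $M_r$, the inductions on terms and types in Section 3 unfold into finitely many instances, involving finitely many types $A$. A family of budgets is a sequence of finite objects, so it is coded by a set of numbers. For each fixed $A$, Definition 11 is then a second-order formula with the valuation as a parameter. The remaining inductions are along relations that are well-founded by hypothesis. Thus $\mathsf{PA}_2$ proves that no infinite $\rhd$-chain starts at $M_r$.

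Proposition 8 is proved arithmetically, and it shows that $P\to Q$ implies $P=Q$ or $P\rhd Q$. By König's lemma, each member of the tree of $M_r$ has finitely many reducts, and then the tree itself is finite. This yields $\pi_r$.

Next we assign to each $M_n$ in this tree a sequence $w(M_n)$. Consider the program immediately below $M_n$ at stage $n$. Let $v$ be its sequence if it exists and belongs to the same tree, and let $v$ be empty otherwise. Define $w(M_n)$ by appending $d(\pi_r,n)$ to $v$.

The values $d(\pi_r,n)$ strictly decrease over the stages at which the tree grows, so each $w(M_n)$ is strictly decreasing. Order sequences lexicographically, with proper extensions counted as larger. We claim that $w$ preserves $\succ$ on the tree. Clearly $v<w(M_n)$. If $M_n$ has a parent $P$, then $v<w(P)$ by induction. Either $w(P)$ exceeds $v$ at some position of $v$, or it extends $v$ by an entry from an earlier stage, which exceeds $d(\pi_r,n)$. In both cases $w(M_n)<w(P)$.

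Finally, for $w(M_n)=(\xi_1,\dots,\xi_j)$, put
$$\#(M_n)=\Big(\sum_{k<r,\ M_k\text{ a root}}2^{\,d(\pi_k,0)+1}\Big)+2^{\xi_1}+\dots+2^{\xi_j}.$$
Since $2^{\xi_1}+\dots+2^{\xi_j}<2^{\,d(\pi_r,0)+1}$, this map embeds $\succ$ into $\mathcal O$. Apply Theorem 18. ∎

## 5 Dependent types

We now show that **the analogue of Theorem 18 fails** when types may be computed from terms.

Let $\mathsf{ML}$ be Martin-Löf type theory with dependent products, natural numbers, booleans and one universe $\mathcal U$ [18]. We use two standard facts. Every closed boolean term evaluates, by contracting closed redexes, to exactly one of $\mathsf{true}$ and $\mathsf{false}$. Every primitive recursive function is definable.

We write the boolean eliminator as $\mathsf{if}_{y.C}(b,t,u):C[b/y]$, where $t:C[\mathsf{true}/y]$ and $u:C[\mathsf{false}/y]$. Terms carry their annotations, and a measure may inspect them.

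**Theorem 20.** Let $\#$ be a decreasing measure for the closed terms of $\mathsf{ML}$, even just for the contraction of closed redexes. Then no function definable in $\mathsf{ML}$ decides $\#(M)>\#(N)$ from the codes of well-typed $M$ and $N$. In particular, $\#$ is not a primitive recursive measure.

*Proof.* Write $o$ for the type of booleans, and put $T(y)=\mathsf{if}_{\mathcal U}(y,\ o\to o,\ o)$. Given a closed term $b:o$, define
$$\begin{array}{lcll}
\mathit{call}&=&\mathsf{if}_{y.\,T(y)\to o\to o}(b,\ \lambda f^{o\to o}.f,\ \lambda u^o.\lambda x^o.x)&:\ T(b)\to o\to o,\\
\mathit{open}&=&\mathsf{if}_{y.\,o\to T(y)}(b,\ \lambda u^o.\lambda x^o.x,\ \lambda x^o.x)&:\ o\to T(b),\\
w&=&\lambda x^o.\ \mathit{call}\,(\mathit{open}\,x)\,x&:\ o\to o,\\
p&=&\mathsf{if}_{y.\,T(y)}(b,\ w,\ \mathsf{true})&:\ T(b),\\
q&=&\mathsf{if}_{y.\,\mathsf{if}_{\mathcal U}(y,o,T(b))}(b,\ \mathsf{true},\ p)&:\ \mathsf{if}_{\mathcal U}(b,o,T(b)).
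\end{array}$$
Whichever value $b$ has, the type of $q$ is convertible to $o$. Hence
$$M_b=\mathit{call}\;p\;q\qquad\text{and}\qquad N_b=w\;q$$
are closed terms of type $o$. Both can be written down without evaluating $b$.

If $b$ evaluates to $\mathsf{true}$, then
$$M_b\to^+p\;q\to^+w\;q=N_b.$$
If $b$ evaluates to $\mathsf{false}$, then
$$N_b\to\mathit{call}\,(\mathit{open}\,q)\,q\to^+\mathit{call}\;q\;q\to^+\mathit{call}\;p\;q=M_b.$$
Therefore $b$ evaluates to $\mathsf{true}$ if and only if $\#(M_b)>\#(N_b)$.

Suppose this comparison were definable. Then there would be a closed $D:\mathsf{Nat}\to o$ such that, whenever $n$ codes a closed $E:\mathsf{Nat}\to o$, the value of $D\,\bar n$ is the negation of the value of $E\,\bar n$. Taking $E=D$ gives a contradiction. ∎

The proof applies to any extension of $\mathsf{ML}$ for which the two standard facts remain true.

## 6 Conclusion

Restricted reduction in System F has a primitive recursive decreasing measure (Theorems 18 and 19), and restricted reduction in Martin-Löf type theory does not (Theorem 20). Logical strength therefore does not decide whether such a measure exists. In System F, termination survives when the objects of a variable type are reduced to their marks and one bit. With large elimination, the direction of a reduction can depend on the outcome of an arbitrary computation.

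The result answers a precise form of the polymorphic part of Lévy's question [19], and it has two limitations. First, it does not cover redexes containing variables bound outside them. Contracting such a redex can change the skeleton of an enclosing abstraction, and the last case of Proposition 14 relies on the skeleton staying fixed. We do not know whether unrestricted $\beta$-reduction in System F has a primitive recursive decreasing measure. Second, the measure is not "easy" in Gödel's sense. The interpretation is compositional, but the final ordering is built in stages, and we do not know whether the tower bound can be lowered.

Several ingredients come from earlier work. Section 3 follows the pattern of Girard's proof [11], with families of finite behaviours in the role of candidates. The maps $\alpha$ and $\gamma$ are Galois connections as in abstract interpretation [6]. The idea of bounding an instance of a polymorphic function by a meet over images of its smallest instance is due to Baraki [2], in strictness analysis. Components are the maximal free expressions used for supercombinators [14]. Finite models that recognize a given simply typed term go back to Statman [21]; see also Salvati [20]. What is new, as far as we know, is that a finite overestimate of polymorphic reduction terminates, and that this yields a measure.

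Other extensions of the techniques recalled in the introduction retain evaluation. The counting measure of [3], which descends from the non-erasing calculi of Nederpelt [17] and Klop [15], has been adapted to idempotent intersection types [4]. Czajka and Kop [7] extend monotone interpretations to polymorphic rewriting by computing in a polymorphic calculus. For stratified polymorphism, Leivant [16] bounds the representable functions by exploiting predicativity, which is not available in System F.

## A Technical appendix

### A.1 Proof of Lemma 4

The maps leave marks unchanged, so only behaviours need attention.

**Item 1.** At a variable, $\alpha_X(b)\le0$ means $b\le e_X=\gamma_X(0)$, while $\alpha_X(b)\le1$ and $b\le\gamma_X(1)$ always hold. Type constants are trivial, and the quantifier case holds pointwise. At an arrow,
$$\alpha_B\circ f\circ\gamma_A\le h\iff f\circ\gamma_A\le\gamma_B\circ h\iff f\le\gamma_B\circ h\circ\alpha_A .$$
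The first equivalence is the induction hypothesis for $B$. The second follows from monotonicity and the inequalities $\mathrm{id}\le\gamma_A\alpha_A$ and $\alpha_A\gamma_A\le\mathrm{id}$, which the hypothesis for $A$ provides.

**Item 2.** By uniqueness of left adjoints, the equation at a type $A$ also gives $\alpha^{\theta\theta'}_A=\alpha^\theta_A\circ\alpha^{\theta'}_{A\theta}$. At a variable, both sides of the equation send $0$ to $\gamma^{\theta'}_{X\theta}(e_X)$ and $1$ to $\top$. Type constants are trivial. The arrow and quantifier cases follow by inserting the two equations for the immediate subexpressions into Definition 3. ∎

### A.2 Proof of Lemma 7

**Item 1.** We use induction on $t$. For the marks of an abstraction, note that $(F\langle\vec t\,\rangle)[u/x]$ has skeleton $F$ and components $t_i[u/x]$. When passing under a binder, the value of $u$ is unchanged, because the bound variable is not free in $u$. All other cases follow directly from Definition 5.

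**Item 2.** We begin with two observations.

**(a)** *If $E$ is a type or skeleton and $E\theta\ell'$ occurs in a member of $S$, then $E\theta\ell'=E\ell$.* For each free variable $X$ of $E$, the closed type $X\theta\ell'$ occurs in that member. So it belongs to $\mathcal K$ and equals $\ell(X)$.

**(b)** *For every type $C$, $\lfloor C\theta\ell'\rfloor=\lfloor C\ell\rfloor$.* If $X\theta\ell'\in\mathcal K$ for each free variable $X$ of $C$, the two types coincide. Otherwise $C\theta\ell'$ has a closed subexpression outside $\mathcal K$, and $C\ell$ contains $\infty$. Both sides are then $\infty$.

We now use induction on $t$. Variables are covered by the assumption on $\rho'$, and constants have closed types. In the other cases, every mark introduced explicitly by the clause for $t\theta$ is also introduced by the clause for $t$. This follows from (a) and the induction hypothesis for the subterms or components. It remains to compare the behaviours of abstractions and the root values of applications.

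*Case $\lambda x^{A_1}.u$, with $u:A_2$.* Every $d\in\mathbb V(A_1\theta)$ satisfies $d\le\gamma_{A_1}(\alpha_{A_1}d)$. Hence
$$[\![u\theta]\!]^{\ell'}_{\rho',x:=d}\le\gamma_{A_2}\big([\![u]\!]^{\ell}_{\rho,\,x:=\alpha_{A_1}d}\big),$$
which is the required inequality at $d$.

*Case $\Lambda Y.u$, with $Y$ fresh.* For each $K\in\mathcal K$, extend both labellings by $Y:=K$ and apply the induction hypothesis.

*Case $u_1u_2$, with $u_1:A_1\to A$.* Put $f=\mathsf{bh}[\![u_1]\!]^\ell_\rho$. Then
$$\mathsf{root}((u_1u_2)\theta)\le\gamma_A\big(f(\alpha_{A_1}\gamma_{A_1}[\![u_2]\!])\big)\le\gamma_A\big(f([\![u_2]\!])\big).$$

*Case $u\,C$, with $u:\forall Y.B$ and $Y$ fresh.* By (b), both sides use the same label $K$. Put
$$d=\mathsf{bh}[\![u]\!]^\ell_\rho(K),\qquad d'=\mathsf{bh}[\![u\theta]\!]^{\ell'}_{\rho'}(K).$$
The induction hypothesis gives $d'\le\gamma^\theta_B(d)$. Given $e\in\mathbb B(C)$, let $e'=\gamma^\theta_C(e)$. The composite of $\theta$ followed by $Y:=(C\theta,e')$ equals the composite of $Y:=(C,e)$ followed by $\theta$. By Lemma 4(2),
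$$\mathsf{root}((u\,C)\theta)\le\gamma^{Y:=(C\theta,e')}_{B\theta}\big(\gamma^\theta_B(d)\big)=\gamma^\theta_{B[C/Y]}\big(\gamma_B^{Y:=(C,e)}(d)\big).$$
Take the meet over all $e$. Since $\gamma^\theta_{B[C/Y]}$ preserves meets, the right-hand side becomes $\gamma^\theta_{B[C/Y]}(\mathsf{root}(u\,C))$. ∎
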